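\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Superlinear indefinite planar systems]{Periodic solutions to superlinear indefinite planar systems: general weights and sharp conditions at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system $u'=h(t,v)$, $v'=-\lambda a(t)g(u)$, where $h$ is increasing in $v$, the periodic weight $a$ has negative mean and $g$ is superlinear. Feltrin, Sampedro and Zanolin found positive periodic solutions when $a$ changes sign finitely many times and $g$ is regularly oscillating at zero. We determine what happens without these two hypotheses. Regular oscillation is superfluous if $g$ is not infinitely flat at zero, or if $h$ satisfies a Dini-type condition; for autonomous $h$ this condition is necessary and sufficient for the hypothesis to be removable. If $a$ is only assumed to be positive on some interval, solutions exist for almost every $\lambda$ in the expected range. An example with no positive solution along a sequence $\lambda_k\to+\infty$ shows that ``almost every'' cannot be improved to ``every''.
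\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is about the planar system
\begin{equation}\label{S}
\begin{cases}
\,u'=h(t,v),\\
\,v'=-\lambda a(t)g(u),
\end{cases}
\tag{$\mathcal S$}
\end{equation}
where $h$ and $a$ are $T$-periodic in $t$, $h(t,\cdot)$ is strictly increasing, $\lambda>0$, and $g(s)>0=g(0)$ for $s>0$. By a \emph{positive solution} we mean an absolutely continuous $T$-periodic pair $(u,v)$ which solves \eqref{S} almost everywhere and has $u(t)>0$ for all $t$. If $h(t,\cdot)$ is the inverse of $\phi(t,\cdot)$, the system is the equation $(\phi(t,u'))'+\lambda a(t)g(u)=0$. A positive solution can exist only if $a$ changes sign or vanishes identically. For smooth strictly increasing $g$ and $a\not\equiv0$, the mean of $a$ must be negative.

The problem goes back to a question of Butler \cite{Bu} on $u''+a(t)u^p=0$. The corresponding Neumann problem was treated variationally in \cite{BCN}. Feltrin and Zanolin \cite{FZ} solved the periodic problem for $u''+a(t)g(u)=0$ by coincidence degree, and Boscaggin and Feltrin \cite{BF} dealt with the Minkowski-curvature operator. Feltrin, Sampedro and Zanolin \cite{FSZ} then placed these equations in the common framework \eqref{S}. They introduced the superlinearity conditions
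\begin{align}
&\lim_{s\to0^+}\frac{h(t,Kg(s))}{s}=0,\label{zero}\\
&\lim_{s\to+\infty}\sign(K)\frac{h(t,Kg(s))}{s}=+\infty,\label{infty}
\end{align}
required uniformly in $t$ for each $K\neq0$. For a weight with negative mean they obtained a positive solution for all large $\lambda$ under \eqref{zero}, and for all $\lambda>0$ under \eqref{zero} and \eqref{infty}; see \cite[Theorems~2.1 and~2.2]{FSZ}. (We use the numbering of the arXiv version.) Both theorems carry two further hypotheses:
\begin{itemize}
\item $g$ is regularly oscillating at zero, that is, $g(\omega s)/g(s)\to1$ as $s\to0^+$ and $\omega\to1$;
\item $a$ is positive on finitely many intervals and non-positive elsewhere.
\end{itemize}
The first gives the degree on small balls and the second gives the a priori bounds. We know of weights with a general nodal set only in special situations. Homogeneous nonlinearities can be handled as in \cite{BCN}. The case of $h(t,v)=v$, smooth asymptotically linear $g$ and large $\lambda$ is in \cite[Theorem~1.3]{FZ}. Ziegele \cite{Zi} has recently studied a Minkowski-curvature Neumann problem under growth conditions on $g$ at zero and at infinity.

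Our purpose is to decide whether the two hypotheses are needed. The answer involves the functions
\begin{equation}\label{eta}
G(s):=\int_0^s g(\xi)\dd\xi,\qquad
\eta(w):=\min\biggl\{\int_0^T h(t,w)\dd t,\ -\int_0^T h(t,-w)\dd t\biggr\},
\end{equation}
defined for $s,w\ge0$, and the following two conditions:
\begin{gather}
\limsup_{s\to0^+}\frac{G(s)}{s^N}>0\quad\text{for some $N>0$},\tag{$g_F$}\label{gF}\\
\liminf_{w\to0^+}\frac1{\eta(w)}\int_0^w\frac{\eta(s)}{s}\dd s<+\infty.\tag{$h_D$}\label{hD}
\end{gather}
Condition \eqref{gF} says that $G$ is not infinitely flat at zero, and is much weaker than regular oscillation. Condition \eqref{hD} does not involve $g$. It holds for the $p$-, $(p,q)$- and $p(t)$-Laplacians and for the Minkowski operator. Here is a simplified form of our existence theorem.

\begin{theorem}\label{thI}
Let $h$ be continuous and strictly increasing in $v$, with $h(t,0)\equiv0$. Let $a$ be any continuous sign-changing weight with negative mean. Let $g$ be continuous and satisfy \eqref{zero}, and assume \eqref{gF} or \eqref{hD}. Then \eqref{S} has a positive solution
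\begin{itemize}
\item[(i)] for almost every sufficiently large $\lambda$;
\item[(ii)] for almost every $\lambda>0$, if \eqref{infty} holds as well.
\end{itemize}
No value of $\lambda$ in these ranges is exceptional if $a$ changes sign finitely many times, or if $h$ is bounded on one side.
\end{theorem}

One would like to delete from this statement both the alternative ``\eqref{gF} or \eqref{hD}'' and the word ``almost''. We prove that neither can be deleted. For \emph{every} autonomous $h$ violating \eqref{hD}, and every sign-changing weight, there is a superlinear $g$ for which no positive solution exists when $\lambda\ge1$ (Theorem~\ref{th2}). Moreover, for a power $g$ there are an admissible $h$ and an integrable weight for which \eqref{S} has no positive solution along a sequence $\lambda_k\to+\infty$ (Theorem~\ref{th3}). So both theorems of \cite{FSZ} become false, as stated, when the nodal hypothesis is removed.

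Since a priori bounds are not available, we replace degree theory by a minimax argument. It has three ingredients.
\begin{enumerate}
\item The origin is enclosed by an energy barrier, situated at a carefully selected height.
\item A singular penalization of the value of $u$ at one point creates the mountain pass geometry and prevents escape to infinity along the constants. It turns out to be inactive at the critical point.
\item The oscillation of $u$ is controlled, for almost every $\lambda$, by the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}.
\end{enumerate}
For the use of this trick in superlinear problems without the Ambrosetti--Rabinowitz condition see also \cite{MS}. The idea of a penalization which is inactive a posteriori is familiar from \cite{dPF}. Unlike the degree approach, our method needs the Hamiltonian structure.

Section~\ref{sec2} contains the precise statements. The existence theorem is proved in Section~\ref{sec3}, on the basis of estimates established in Section~\ref{sec4}. Section~\ref{sec5} gives applications, and Section~\ref{sec6} the two counterexamples.

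\section{Hypotheses and statement of the main results}\label{sec2}

\noindent\textbf{Hypotheses on $h$.} Throughout the paper, $h\colon\R^2\to\R$ is continuous and $T$-periodic in $t$, $h(t,0)\equiv0$, and $h(t,\cdot)$ is strictly increasing. Thus $\eta$ is continuous and strictly increasing, with $\eta(0)=0$. For $w\ge0$ we put
\[
\underline h(w):=\min_{t,\pm}|h(t,\pm w)|,\qquad \overline h(w):=\max_{t,\pm}|h(t,\pm w)|.
\]

\medskip
\noindent\textbf{Hypotheses on $g$.} Throughout, $g$ is continuous on $[0,+\infty[$, $g(0)=0$ and $g(s)>0$ for $s>0$. We write $\overline g(s):=\max_{[0,s]}g$. In place of \eqref{zero} we use the weaker condition
\begin{equation}\label{g0}
\lim_{s\to0^+}\frac{\eta(Kg(s))}{s}=0\quad\text{for every $K>0$}.\tag{$g_0$}
\end{equation}
Since $\overline g(s)=g(s')$ for some $s'\le s$, the same limit then holds with $\overline g$ in place of $g$.

\medskip
\noindent\textbf{Hypotheses on $a$.} The weight is $T$-periodic and locally integrable, and $\|a\|:=\int_0^T|a|$. We refer to the following conditions.
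\begin{itemize}
\item[$(a_\#)$] $\int_0^Ta(t)\dd t<0$.
\item[$(a_+)$] There is an interval on which $a\ge0$ a.e.\ and $a\not\equiv0$.
\item[$(a_f)$] There are finitely many closed intervals as in $(a_+)$ such that $a\le0$ a.e.\ in the rest of $\R/T\mathbb Z$.
\end{itemize}

\begin{theorem}\label{th1}
Assume $(a_\#)$, $(a_+)$, \eqref{g0}, and at least one of \eqref{gF} and \eqref{hD}. Then there is $\lambda^*\ge0$ such that \eqref{S} has a positive solution for almost every $\lambda>\lambda^*$. If \eqref{infty} holds, one can take $\lambda^*=0$.

If in addition $(a_f)$ holds, or $h$ is bounded from above or from below, then the same conclusions hold with ``every'' in place of ``almost every''.
\end{theorem}

\begin{theorem}\label{th2}
Let $h=h(v)$ be independent of $t$, and suppose that \eqref{hD} fails. Let $a^+\not\equiv0$ and $\lambda_0>0$. Then there is a strictly increasing $g$, of class $C^1$ on $]0,+\infty[$ and satisfying \eqref{g0}, such that \eqref{S} has no positive solution for any $\lambda\ge\lambda_0$. If $h(\R)=\R$, one can also require \eqref{infty}.
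\end{theorem}

\begin{theorem}\label{th3}
Let $T=2$ and $g(s)=s^{43}$. There exist a function $h$ satisfying \eqref{zero} and \eqref{infty}, a weight $a$ satisfying $(a_\#)$ and $(a_+)$, and a sequence $\lambda_k\to+\infty$, such that \eqref{S} has no positive solution for $\lambda=\lambda_k$.
\end{theorem}

\begin{remark}
Theorem~\ref{th1} contains \cite[Theorems~2.1 and~2.2]{FSZ}. Indeed, regular oscillation provides $\omega_0<1$ such that $g(\omega s)\ge g(s)/2$ for $\omega\in[\omega_0,1]$ and small $s$. By iteration $g(s)\ge cs^N$ near zero, so \eqref{gF} holds. The alternative hypothesis $\limsup_{s\to0^+}sg'(s)/g(s)<+\infty$ of \cite[Remark~2.2]{FSZ} gives the same lower bound.
\end{remark}

\begin{remark}
For odd autonomous $h$, conditions \eqref{g0} and \eqref{zero} coincide. By Theorems~\ref{th1} and~\ref{th2}, regular oscillation can then be omitted from the results of \cite{FSZ} \emph{if and only if} \eqref{hD} holds. A function violating \eqref{hD} is $h(v)=\sign(v)(\log|v|)^{-2}$, for $v$ near $0$.
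\end{remark}

\begin{remark}
In Theorem~\ref{th3} the function $h$ depends on $t$ and the weight is merely integrable. We do not know whether exceptional values of $\lambda$ can occur for $h(t,v)=v$, or for continuous weights. We have not tried to optimize the exponent $43$.
\end{remark}

\subsection{A maximum principle}
The next statement is a variant of \cite[Proposition~2.1]{FSZ} adapted to \eqref{g0}.

\begin{proposition}\label{smp}
Assume \eqref{g0}. A $T$-periodic solution of \eqref{S} with $u\ge0$ and $u\not\equiv0$ is positive.
\end{proposition}

\begin{proof}
Suppose that $u(t^*)=0$. Then $u'(t^*)=0$, so $v(t^*)=0$. For $0<s<\max u$, let $t_-<t^*<t_+$ be the points nearest to $t^*$ at which $u=s$. On $[t_-,t_+]$ we have $|v|\le w:=\lambda\|a\|\overline g(s)$. Integrating the first equation over $[t^*,t_+]$ gives $s\le\int_0^Th(t,w)\dd t$, and integrating it over $[t_-,t^*]$ gives $s\le-\int_0^Th(t,-w)\dd t$. Hence $s\le\eta(\lambda\|a\|\overline g(s))$ for all small $s$, contrary to \eqref{g0}.
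\end{proof}

\section{Abstract setting and proof of the existence theorem}\label{sec3}

We work in the space $X$ of $T$-periodic $H^1_{\rm loc}$ functions, and write $\osc u:=\max u-\min u$. For $n\ge1$, let $h_n(t,\cdot)$ coincide with $h(t,\cdot)$ on $[-n,n]$ and be continued with slope $1$ outside. Its inverse $\phi_n(t,\cdot)$ is jointly continuous, and $\phi_n(t,\xi)-\xi$ is bounded. Therefore
\[
\cK_n(u):=\int_0^T L_n(t,u')\dd t,\qquad L_n(t,\xi):=\int_0^\xi\phi_n(t,y)\dd y\ge0,
\]
is of class $C^1$ on $X$. For $|w|\le1$, Young's inequality gives $L_n(t,\xi)\ge w\xi-wh(t,w)$. We integrate this with $w>0$ over $\{u'>0\}$, and with $w<0$ over $\{u'<0\}$. Since $\int_0^T(u')^\pm\ge\osc u$, we get
\begin{equation}\label{kin}
\cK_n(u)\ge w\bigl(\osc u-\eta(w)\bigr)\qquad\text{for all $w\in\,]0,1]$ and $n\ge1$}.
\end{equation}

Let $J_1,\dots,J_q$ be the intervals in $(a_f)$, if that condition holds. Otherwise let $q=1$ and let $J_1$ be the interval in $(a_+)$. Choose an interior Lebesgue point $t_j\in J_j$ with $a(t_j)>0$, and $\ell>0$ such that $I_j:=[t_j-2\ell,t_j+2\ell]\subset J_j$ for all $j$. An \emph{upper solution} on $I_j$ is a pair $(u,v)$, with $u\ge0$ absolutely continuous, such that
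\[
u'=h(t,v)\ \text{ a.e.},\qquad v(t)-v(s)\le-\lambda\int_s^ta\,g(u)\quad\text{for $s<t$ in $I_j$}.
\]
In particular $v$ is non-increasing. In Section~\ref{sec4} we prove the following two properties.
\begin{itemize}
\item[$(\mathscr H_0)$] For all $\mu_1,R>0$ there are $\rho\in\,]0,R[$ and $b>0$ such that $\mu_1\cK_n(u)-\int_0^TaG(u^+)\ge b$ for every $n$ and every $u\in X$ with $\max u=\rho$.
\item[$(\mathscr H_R)$] There is $\lambda^*\ge0$, equal to $0$ under \eqref{infty}, with the following property. For each $\lambda_1>\lambda^*$ there are $R,V>0$ such that, for $\lambda\ge\lambda_1$, every upper solution on $I_j$ with $u(t_j)\le2R$ satisfies $u(t_j)<R$ and $|v(t_j^\pm)|\le V$.
\end{itemize}
Fix $\lambda^*<\lambda_1<\lambda_2$. We use the parameter $\mu=1/\lambda\in[\mu_1,\mu_2]:=[1/\lambda_2,1/\lambda_1]$, and take $R,V,\rho,b$ from these properties.

\medskip\noindent\emph{Step 1. The penalized functional.}
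Let $P\in C^1(]-\infty,2R[)$ be non-decreasing, with $P=0$ on $]-\infty,R]$ and $P(s)\to+\infty$ as $s\to2R$. On the open set $\mathcal U:=\{u\in X: u(t_j)<2R\text{ for all }j\}$ define
\[
\cJ_{n,\mu}(u):=\mu\cK_n(u)-\int_0^TaG(u^+)+\frac12\int_0^T(u^-)^2-\sum_{j}P(u(t_j)).
\]
Let $\chi\in C^1(\R)$ be non-decreasing, with $\chi(s)=s$ for $s\ge0$ and $\chi(s)=-1$ for $s\le-2$. Put $\tilde\cJ_{n,\mu}:=\chi\circ\cJ_{n,\mu}$ in $\mathcal U$ and $\tilde\cJ_{n,\mu}:=-1$ elsewhere. This functional equals $-1$ near each point of $\partial\mathcal U$, so it belongs to $C^1(X)$. Wherever it is positive, it coincides with $\cJ_{n,\mu}$. Set
\[
c_n(\mu):=\inf_\gamma\max_{s\in[0,1]}\tilde\cJ_{n,\mu}(\gamma(s)),
\]
where $\gamma$ runs over the paths in $X$ from $0$ to the constant $2R$. Each path meets $\{\max u=\rho\}$, and the constant functions form an admissible path. Hence
\begin{equation}\label{levels}
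b\le c_n(\mu)\le\|a\|G(2R).
\end{equation}
Moreover, $c_n$ is non-decreasing.

\medskip\noindent\emph{Step 2. Critical points.}
Suppose that $c_n$ is differentiable at $\mu\in\,]\mu_1,\mu_2[$, and put $c:=c_n(\mu)$ and $D:=c_n'(\mu)+3$. We claim that $\cJ_{n,\mu}$ has a critical point at level $c$ with $\osc u\le D+\eta(1)$.

We use the quantitative deformation lemma \cite[Lemma~2.3]{Wi}, in the following form. Let $\Phi\in C^1(X)$, $\Sigma\subset X$ and $\varepsilon,\delta>0$. Suppose that $\|\Phi'(u)\|\ge8\varepsilon/\delta$ whenever $|\Phi(u)-c|\le2\varepsilon$ and $\operatorname{dist}(u,\Sigma)\le2\delta$. Then there is a continuous map of $X$ into itself which does not increase $\Phi$, fixes $\{\Phi<c-2\varepsilon\}$, and sends $\Sigma\cap\{\Phi\le c+\varepsilon\}$ into $\{\Phi\le c-\varepsilon\}$.

Take $\Sigma:=\{u\in\mathcal U:\cK_n(u)\le D,\ 0\le\cJ_{n,\mu}(u)\le c+1\}$. On $\Sigma$ the norm $\|u'\|_{L^2}$ is bounded, and $\osc u\le D+\eta(1)$ by \eqref{kin}. Since $u(t_1)<2R$, the functions in $\Sigma$ are uniformly bounded from above. The term $\int(u^-)^2$ bounds them from below. So $\Sigma$ is bounded in $X$.

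For small $\varepsilon>0$ there is a path along which
\[
\tilde\cJ_{n,\mu}\le\tilde\cJ_{n,\mu+\varepsilon}\le c+(D-1)\varepsilon.
\]
At a point of this path with $\tilde\cJ_{n,\mu}\ge c-\varepsilon$ we have $\varepsilon\cK_n=\cJ_{n,\mu+\varepsilon}-\cJ_{n,\mu}\le D\varepsilon$, so the point lies in $\Sigma$. The path cannot be deformed below the level $c$. Hence the hypothesis of the deformation lemma fails for the pair $(D\varepsilon,\sqrt\varepsilon)$. Letting $\varepsilon\to0$, we find $u_k\in\mathcal U$ such that
\[
\operatorname{dist}(u_k,\Sigma)\to0,\qquad\cJ_{n,\mu}(u_k)\to c,\qquad\cJ_{n,\mu}'(u_k)\to0.
\]
Along a subsequence $u_k\to u$ weakly and uniformly. The numbers $P(u_k(t_j))$ are bounded, so $u\in\mathcal U$. The derivatives of the last three terms of $\cJ_{n,\mu}$ therefore converge in $X^*$, and so does $\cK_n'(u_k)$. This means that $v_k:=\phi_n(t,u_k')$ converges in $L^2$ after subtraction of its mean. The means are bounded, so a subsequence of $v_k$ converges in $L^2$. The same is then true of $u_k'=h_n(t,v_k)$, and the claim follows.

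Testing the equation with $u^-$ shows that $u\ge0$. With $v:=\phi_n(t,u')$ we thus have, in the sense of distributions on $\R/T\mathbb Z$,
\begin{equation}\label{EL}
u'=h_n(t,v),\qquad v'=-\lambda a(t)g(u)-\lambda\sum_jP'(u(t_j))\,\delta_{t_j}.
\end{equation}

\medskip\noindent\emph{Step 3. Removing the truncation and the penalization.}
By \eqref{levels}, $\int_{\mu_1}^{\mu_2}c_n'\le\|a\|G(2R)$ for all $n$. By Fatou's lemma, for almost every $\mu$ all the derivatives $c_n'(\mu)$ exist and $\liminf_nc_n'(\mu)<+\infty$. Fix such a $\mu$. For infinitely many $n$, Step~2 gives a solution of \eqref{EL} with $0\le u\le M$, where $M$ does not depend on $n$.

Integrating \eqref{EL} over a period gives $0\le\sum_jP'(u(t_j))\le\|a\|\overline g(M)$. So the total variation of $v$ is at most $2\lambda\|a\|\overline g(M)$. Since $\int_0^Th_n(t,v)=0$, the function $v$ cannot have a strict constant sign, and $|v|\le2\lambda\|a\|\overline g(M)$. For large $n$ we may therefore replace $h_n$ by $h$ in \eqref{EL}. Then $(u,v)$ is an upper solution on each $I_j$, and $(\mathscr H_R)$ gives
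\begin{equation}\label{loc}
u(t_j)<R,\qquad|v(t_j)|\le V\qquad(j=1,\dots,q).
\end{equation}
In particular $P'(u(t_j))=0$, and $(u,v)$ solves \eqref{S}. Finally, $\cK_n(u)\le\int_0^Tvu'=\lambda\int_0^Ta\,g(u)u$, whence
\[
b\le\cJ_{n,\mu}(u)\le\int_0^Ta\,\bigl(g(u)u-G(u)\bigr).
\]
It follows that $\max u\ge r$ for some $r>0$ independent of $\lambda\in[\lambda_1,\lambda_2]$. By Proposition~\ref{smp} the solution is positive. As $\lambda_1$ and $\lambda_2$ are arbitrary, the first part of Theorem~\ref{th1} is proved.

\medskip\noindent\emph{Step 4. From almost every $\lambda$ to every $\lambda$.}
Under either additional hypothesis, the solutions satisfying \eqref{loc} are uniformly bounded. If $h\ge-C$ or $h\le C$, then $\osc u\le CT$, so $u\le R+CT$. Suppose instead that $(a_f)$ holds. On $J_j$ we have $v\le V$ to the right of $t_j$ and $v\ge-V$ to its left, so $u\le R+T\overline h(V)$ there. On each complementary interval $v$ is non-decreasing, so $u$ attains its maximum at an endpoint.

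In both cases $v$ is bounded too, because it vanishes somewhere. Given $\lambda\in\,]\lambda_1,\lambda_2[$, approximate it by values for which Step~3 applies. The Ascoli--Arzel\`a theorem yields a solution with $u\ge0$ and $\max u\ge r$, and this solution is positive by Proposition~\ref{smp}. \qed

\section{Qualitative results}\label{sec4}

\subsection{Small functions}

\begin{lemma}\label{small}
Assume $(a_\#)$, \eqref{g0}, and one of \eqref{gF} and \eqref{hD}. Then $(\mathscr H_0)$ holds.
\end{lemma}

\begin{proof}
Put $\alpha:=-\int_0^Ta$, $\varepsilon:=\alpha/(2\|a\|)$, $K:=2\|a\|/\mu_1$ and $S:=G^{-1}$. We claim that there are arbitrarily small $x>0$ for which some $w\in\,]0,1]$ satisfies
\begin{equation}\label{good}
d_x:=S(x)-S((1-\varepsilon)x)\ge\eta(w)+\frac{Kx}{w}.
\end{equation}

The lemma follows from the claim, with $\rho:=S(x)$ and $b:=\alpha x/2$. Indeed, let $\max u=\rho$. If $\osc u\le d_x$, then $(1-\varepsilon)x\le G(u^+)\le x$, so that
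\[
-\int_0^TaG(u^+)\ge\alpha x-\varepsilon\|a\|x=b.
\]
If $\osc u>d_x$, then \eqref{kin} gives $\mu_1\cK_n(u)\ge2\|a\|x$, while $\int_0^TaG(u^+)\le\|a\|x$ and $\|a\|x\ge b$.

Suppose that the claim is false. Then, for all small $x$,
\begin{equation}\label{bad}
S(x)-S((1-\varepsilon)x)<\eta(w)+\frac{Kx}{w}\qquad\text{for all $w\in\,]0,1]$}.
\end{equation}
We show that both \eqref{gF} and \eqref{hD} fail.

Fix $\sigma\in\,]0,1/2[$, write $x=G(s)$, and choose $w=Kx/(\sigma s)\le K\overline g(s)/\sigma$. By \eqref{g0}, $\eta(w)\le\sigma s$ for small $s$. So \eqref{bad} gives $G((1-2\sigma)s)\le(1-\varepsilon)G(s)$ for small $s$. By iteration, $G(s)=O(s^N)$ with $N=\log(1-\varepsilon)/\log(1-2\sigma)$. Since $\sigma$ is arbitrarily small, \eqref{gF} fails.

Now suppose that $\int_0^w\eta(s)s^{-1}\dd s\le C\eta(w)$ along a sequence $w\to0^+$. For such $w$ put $x:=w\eta(w)/K$, and let $\theta:=\sqrt{1-\varepsilon}$. Apply \eqref{bad} to the pairs $(\theta^{2k}x,\theta^kw)$, $k\ge0$, and add:
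\[
S(x)\le\sum_{k\ge0}\eta(\theta^kw)+\frac{\eta(w)}{1-\theta}
\le\Bigl(1+\frac{C}{|\log\theta|}+\frac1{1-\theta}\Bigr)\eta(w)=:C_1\eta(w).
\]
With $s:=C_1\eta(w)$ we obtain $ws/(KC_1)=x\le G(s)\le s\overline g(s)$, that is, $w\le KC_1\overline g(s)$. Thus $\eta(KC_1\overline g(s))\ge s/C_1$ along a sequence $s\to0^+$, contrary to \eqref{g0}. So \eqref{hD} fails too.
\end{proof}

\subsection{Large upper solutions}
The next lemma is a local version, for upper solutions, of the estimates in \cite[Section~4.2]{FSZ}.

\begin{lemma}\label{large}
Property $(\mathscr H_R)$ holds. Under \eqref{infty} its conclusion holds for all upper solutions, without the restriction $u(t_j)\le2R$. In that case the constants depend on $h$ only through a non-decreasing lower bound for $\underline h$ and a non-decreasing upper bound for $\overline h$, provided that the former satisfies \eqref{infty} for $K>0$.
\end{lemma}

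\begin{proof}
For $0<\delta\le\ell$, let $A(\delta)>0$ be the least of the integrals of $a$ over the intervals $[t_j-\delta,t_j]$ and $[t_j,t_j+\delta]$. Let $(u,v)$ be an upper solution on $I_j$. Since $u\ge0$ at both ends of $I_j$ and $v$ is non-increasing,
\begin{equation}\label{vb}
\ell\,\underline h(|v(t_j^\pm)|)\le u(t_j).
\end{equation}
After reversing time and the sign of $v$ if necessary, we may assume that $v(t_j^+)\le0$. Then $u$ is non-increasing to the right of $t_j$. Put $y:=u(t_j+\ell)$ and $w:=-v(t_j+\ell)$. From $u(t_j+2\ell)\ge0$ and the definition of an upper solution we get, for $0<\delta\le\ell$,
\begin{equation}\label{three}
\ell\,\underline h(w)\le y,\qquad u(t_j+\delta)\ge u(t_j)-\delta\overline h(w),\qquad w\ge\lambda A(\delta)\min_{[t_j,t_j+\delta]}g(u).
\end{equation}

In general, choose $R$ with $2R<\ell\underline h(1)$, and put
\[
V:=1,\qquad\delta:=\min\Bigl\{\ell,\frac{R}{2\overline h(1)}\Bigr\},\qquad\lambda^*:=\Bigl(A(\delta)\min_{[R/2,2R]}g\Bigr)^{-1}.
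\]
If $u(t_j)\in[R,2R]$, the inequalities \eqref{three} give in turn $w<1$, $u\ge R/2$ on $[t_j,t_j+\delta]$, and $\lambda<\lambda^*$. Together with \eqref{vb}, this proves $(\mathscr H_R)$.

Now assume \eqref{infty} and let $\lambda\ge\lambda_1>0$. Then $\underline h(Kg(s))/s\to+\infty$ for each $K>0$, and in particular $\underline h$ is unbounded. By \eqref{three} with $\delta=\ell$, there is $s\ge y$ such that
\[
\ell\,\underline h\bigl(\lambda_1A(\ell)g(s)\bigr)\le y\le s.
\]
This bounds $s$, and hence $y$. The first inequality in \eqref{three} then bounds $w$, and the second bounds $u(t_j)$. Finally, \eqref{vb} bounds $v(t_j^\pm)$.
\end{proof}

\section{Examples}\label{sec5}

In this section $a$ satisfies $(a_\#)$ and $(a_+)$, and $g$ is only assumed to be continuous, positive for $s>0$, and to have the growth indicated.

\subsection{$\phi$-Laplacian operator}
Let $\phi$ be an increasing homeomorphism of $\R$ with $\phi(0)=0$, and let $h=\phi^{-1}$. Then $\eta=T\tilde\phi^{-1}$, where $\tilde\phi(s):=\max\{\phi(s),-\phi(-s)\}$. Suppose that $\tilde\phi(2s)\le C\tilde\phi(s)$ for small $s>0$; this follows from the upper $\sigma$-condition used in \cite[Theorem~5.1]{FSZ}. Then $\eta(w/C)\le\eta(w)/2$ for small $w$, which gives \eqref{hD}. Moreover, \eqref{g0} holds if $g(s)/\tilde\phi(s)\to0$ as $s\to0^+$. So Theorem~\ref{th1} applies.

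In particular, $u''+\lambda a(t)g(u)=0$ has a positive $T$-periodic solution for almost every $\lambda>0$ whenever $g(s)/s$ tends to $0$ at zero and to $+\infty$ at infinity.

\subsection{$p(t)$-Laplacian operator}
Let $p>1$ be continuous and $T$-periodic, with maximum $\overline p$. Here $\eta(w)=\int_0^Tw^{1/(p(t)-1)}\dd t$, so the quotient in \eqref{hD} is at most $\overline p-1$. If $g(s)/s^{\overline p-1}$ tends to $0$ at zero and to $+\infty$ at infinity, then
\[
(|u'|^{p(t)-2}u')'+\lambda a(t)g(u)=0
\]
has a positive $T$-periodic solution for almost every $\lambda>0$, and for every $\lambda>0$ under $(a_f)$.

\subsection{Minkowski curvature operator}
The function $h(v)=v/\sqrt{1+v^2}$ is bounded and satisfies \eqref{hD}. Hence, if $g(s)/s\to0$ as $s\to0^+$, the equation
\[
\Bigl(\frac{u'}{\sqrt{1-(u')^2}}\Bigr)'+\lambda a(t)g(u)=0
\]
has a positive $T$-periodic solution for \emph{every} large $\lambda$. The weight may change sign infinitely often.

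\section{Counterexamples}\label{sec6}

\subsection{Proof of Theorem~\ref{th2}}
Put $k(w):=\min\{h(w),-h(-w)\}=\eta(w)/T$. We first construct an increasing homeomorphism $\sigma$ of $[0,+\infty[$, of class $C^1$ for $w>0$, such that
\begin{equation}\label{sigma}
0<\sigma'(w)\le\frac{k(w)}w,\qquad\lim_{w\to0^+}\frac{k(Kw)}{\sigma(w)}=0\quad\text{for all $K>0$}.
\end{equation}

If $k(s)/s$ is integrable at $0$, let $\sigma(w):=\int_0^wk(s)s^{-1}\dd s$ for small $w$. The failure of \eqref{hD} means that $w\sigma'(w)/\sigma(w)=k(w)/\sigma(w)\to0$. Hence $\sigma(Kw)/\sigma(w)\to1$, and \eqref{sigma} follows.

Otherwise $D(w):=\int_w^1k(s)s^{-1}\dd s\to+\infty$ as $w\to0^+$. The formula $r(D(w)):=k(\sqrt w)^{1/2}$ defines a continuous function $r$ which decreases strictly to $0$. For small $w$ let $\sigma(w):=\int_{D(w)-1}^{D(w)}r$. Then
\[
\sigma'(w)=\bigl(r(D(w)-1)-r(D(w))\bigr)\frac{k(w)}w,\qquad\sigma(w)\ge k(\sqrt w)^{1/2},
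\]
and \eqref{sigma} follows again.

Since $\int^{+\infty}k(s)s^{-1}\dd s=+\infty$, we can continue $\sigma$, respecting \eqref{sigma}, so that it tends to $+\infty$ as slowly as we wish. If $k$ is unbounded, we arrange that $\sigma(w)=o(k(\sqrt w))$ as $w\to+\infty$.

Since $a^+\not\equiv0$, there are $\delta,\kappa>0$ and an interval $E$ with $0<|E|<T$ such that $\int_t^{t+\delta}a\ge2\kappa$ for $t\in E$. Fix $M>2\|a\|/(\kappa|E|)$, and let $g$ be the inverse of $w\mapsto\sigma(\kappa\lambda_0w)/M$. Then \eqref{g0} holds, and so does \eqref{infty} if $h(\R)=\R$. Moreover,
\[
\frac{g'(s)}{g(s)}\,k(\kappa\lambda_0g(s))\ge M\qquad\text{for all $s>0$}.
\]

Suppose that $(u,v)$ is a positive solution for some $\lambda\ge\lambda_0$. As in \cite[Section~4.1]{FSZ}, we consider $z:=v/(\lambda g(u))$. It satisfies
\[
z'=-a(t)-z\,h(v)\frac{g'(u)}{g(u)}\le-a(t)-M\kappa\mathbf 1_{\{|z|\ge\kappa\}}.
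\]
Integration over a period shows that $\{|z|\ge\kappa\}$ has measure at most $\|a\|/(M\kappa)<|E|/2$ in $\R/T\mathbb Z$. On the other hand, $z(t+\delta)-z(t)\le-2\kappa$ for $t\in E$, so one of $t$ and $t+\delta$ belongs to this set. Its measure is therefore at least $|E|/2$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{th3}}
Let $p=43$ and $g(s)=(s^+)^p$. For each $k$ we build a short time window, symmetric about its centre. For $\lambda=\lambda_k$, its first half sends to infinity every orbit entering above a certain height. Lower orbits cross the two halves and come out almost unchanged. The one mechanism that could close up a periodic orbit needs a greater height, and so it is blocked.

The construction is reminiscent of cloaking by a singular change of variables \cite{GLU}. The required forces are produced by large alternating impulses, as in the Kapitza effect \cite[\S30]{LL}.

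Fix $\Theta\in C^\infty(\R)$ with $1\le\Theta'\le4$, $\Theta(x)=x$ for $x\le1$, and $\Theta(x)=2x$ for $x\ge2$. A \emph{kick} is a map $(x,w)\mapsto(x,w+\beta g(x))$ with $\beta\in\R$. A \emph{drift} is a map $(x,w)\mapsto(x+F(w),w)$ with $F$ continuous and non-decreasing.

\begin{lemma}\label{gadget}
For each $C_1\ge2$ there is $C$ with the following property. For every $b\ge C$ there is a composition $\Gamma$ of three kicks with $|\beta|\le2b^3$ and two drifts with $|F|\le C$ and $F=0$ on $[-b,b]$, such that
\[
\Bigl|\Gamma(x,w)-\Bigl(\Theta(x),\frac w{\Theta'(x)}\Bigr)\Bigr|\le C\,\frac{1+w^2}b\qquad\text{for $0\le x\le C_1$, $|w|\le\frac b2$}.
\]
For these $(x,w)$, the second coordinate stays bounded by $Cb^3$ at all intermediate steps.
\end{lemma}

\begin{proof}
The function $E(\zeta):=(\Theta-\mathrm{id})((\zeta^+)^{1/p})$ is smooth and non-decreasing, and vanishes for $\zeta\le1$. A kick and a drift take $(x,w)$ to
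\[
w_1=w+bx^p,\qquad y=x+E(w_1/b)=\Theta(x)+O(|w|/b).
\]
Note that $y\ge0$ and $|w_1|\le Cb$. Put $f(y):=-b\,\Theta^{-1}(y)^p$. Then $w_1+f(y)=b\Psi(x,w/b)$, where
\[
\Psi(x,\xi):=x^p+\xi-\Theta^{-1}\bigl(x+E(x^p+\xi)\bigr)^p
\]
is smooth, $\Psi(x,0)=0$ and $\partial_\xi\Psi(x,0)=1/\Theta'(x)$. Therefore
\[
w_1+f(y)=w/\Theta'(x)+O(w^2/b).
\]
It remains to reproduce the map $(y,w_1)\mapsto(y,w_1+f(y))$ up to $O(1/b)$.

Let $A:=b^3$, $\varepsilon:=4p/b^2$ and $\theta(y):=f(y)/(Ay^p)$. From $\Theta^{-1}(y)\le y$ and $(\Theta^{-1})'\le1$ we get $|\theta|\le b^{-2}$ and $|\theta+y\theta'|\le\varepsilon/2$. Define $\psi$ on $[0,+\infty[$ by
\[
(1+\varepsilon)A\,(y-\psi(y))^p=Ay^p+f(y).
\]
Then $\psi(0)=0$ and $\psi'=(\varepsilon-\theta-y\theta')/p+O(\varepsilon^2)$, so $0\le\psi'\le\varepsilon$ for large $b$. The function
\[
\varphi(\omega):=\psi\bigl((\omega^+/A)^{1/p}\bigr)\min\{1,(\omega/b-1)^+\}
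\]
is non-decreasing and vanishes for $\omega\le b$. Apply the kick with $\beta=-A$, the drift with $F(w)=-\varphi(-w)$, and the kick with $\beta=(1+\varepsilon)A$. Write $\omega:=Ay^p-w_1$ and $s:=(\omega^+/A)^{1/p}$. The first coordinate changes by $-\varphi(\omega)=O(\varepsilon)$. The second differs from $w_1+f(y)$ by
\[
(1+\varepsilon)A\,\bigl|g(y-\varphi(\omega))-g(y-\psi(y))\bigr|\le2pAy^{p-1}|\varphi(\omega)-\psi(y)|.
\]
Now $Ay^{p-1}|\psi(s)-\psi(y)|\le\varepsilon A|s^p-y^p|\le\varepsilon|w_1|$. Also, $\varphi(\omega)\ne\psi(s)$ only if $\omega<2b$, and in that case
\[
Ay^{p-1}\psi(s)\le\varepsilon A\max\{y,s\}^p\le\varepsilon(2b+|w_1|).
\]
So the error is $O(\varepsilon b)=O(1/b)$. Finally, we make both drift functions constant outside the ranges that have been used.
\end{proof}

\noindent\emph{Step 1. The form of $a$ and $h$.}
The $k$-th window, $k\ge1$, is an interval centred at $2^{-k}$ of length at most $4\ell_k$, where $\ell_k\le2^{-k-4}$. We set $a=-1$ on $]1,2[$, and $a=0$ on the part of $[0,1]$ outside the windows. We take $h(t,v)=h_0(v)+Q(t,v)$, where $Q$ is non-decreasing in $v$ and vanishes outside the windows. On the $k$-th window, $Q$ will be continuous and zero at the endpoints, and for some $d_k>0$ we shall have
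\begin{equation}\label{W}
\int|a|\le2^{-k-1},\qquad|Q(t,v)|\le\ell_k|v|\ \text{ for }|v|\le1/\ell_k,\qquad Q(t,v)=0\ \text{ for }|v|\le d_k.
\end{equation}
The construction of this window also produces a number $\omega_k>0$. The function $h_0$ is chosen last. It is any odd increasing homeomorphism of $\R$ such that
\[
|h_0(v)|\le|v|,\qquad h_0(v)=v\ \text{ for }|v|\ge1,\qquad h_0(2^{-k})\le\omega_k\ \text{ for all }k.
\]
By \eqref{W}, $h$ is continuous also at $t=0$. We have $|h(t,v)|\le2|v|$ for $|v|\le1$ and $|h(t,v)|\ge|v|$ for $|v|\ge1$, so \eqref{zero} and \eqref{infty} hold. Moreover $\|a\|\le3/2$ and $\int_0^2a\le-1/2$.

Suppose that the first $k-1$ windows have been built. We choose, in this order, a small $\ell=\ell_k$, a large number $m$, a large integer $N\ge k$, and a small $\omega_k$. We then require that all later windows have total length at most $m^{-3p}$. Put
\[
\delta:=1/m,\qquad\rho:=2^{-13N},\qquad\lambda_k:=\rho^{1-p}.
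\]
From now on, the constants $C$ and those implicit in $O(\cdot)$ depend only on $\ell$. For $\lambda=\lambda_k$, the functions $U=u/\rho$ and $V=v/\rho$ solve
\begin{equation}\label{norm}
U'=H_0(V)+\tilde Q(t,V),\qquad V'=-a(t)U^p,
\end{equation}
where $H_0(V):=h_0(\rho V)/\rho$ and $\tilde Q(t,V):=Q(t,\rho V)/\rho$. We ask that
\begin{equation}\label{flat}
\rho\,m^{p+1}\le\min\{2^{-k},d_1,\dots,d_{k-1}\},\qquad\omega_k\le\rho\,m^{-3p}.
\end{equation}

We record that there is an absolute constant $r_0>0$ such that \emph{no positive solution of \eqref{norm} has $U+|V|\le r_0$ at any time}. Indeed, $|U'|\le2|V|$ for $|V|\le1$, and $\|a\|\le3/2$. So such a solution would satisfy $U+|V|\le C'r_0$ over a whole period, with $C'$ absolute. Since $V$ vanishes somewhere, $|V|\le\frac32(\max U)^p$ and $\osc U\le6(\max U)^p$. For small $r_0$ this makes $\int_0^2aU^p$ negative, which is impossible.

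\medskip\noindent\emph{Step 2. The $k$-th window.}
Move its centre to $t=0$. We take $a$ even and $\tilde Q(-t,-V)=-\tilde Q(t,V)$, so that $(U(-t),-V(-t))$ solves \eqref{norm} in the window whenever $(U,V)$ does. The left half consists of a \emph{hump} $[-\tau-\ell,-\tau]$, followed by \emph{stages} $[-\tau_n,-\tau_{n+1}]$, $n\ge0$. Here $\tau_0=\tau\le\ell$ and $\tau_n\downarrow0$.

On the hump we put
\[
a=c:=(18m)^{1-p},\qquad\tilde Q(t,V)=\ell\,\zeta(t)\sign(V)(|V|-\delta)^+,
\]
where $0\le\zeta\le1$ is continuous, vanishes at the endpoints, and equals $1$ on the middle half. In particular $(a_+)$ holds. Apply the second part of Lemma~\ref{large} to $(U/m,V/m)$ on the middle half. The weight is $18^{1-p}$, and the bounds for $\underline h$ and $\overline h$ are $\ell(w-1)^+$ and $2w$. This bounds $U/m$ and $V/m$ at the midpoint. Since $V$ is decreasing, $U/m$ is then bounded on the whole hump, and hence so is $V/m$. Thus there is $C_0\ge2$, depending only on $\ell$, such that every positive solution satisfies
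\begin{equation}\label{hump}
U\le C_0m,\qquad|V|\le C_0m\qquad\text{on both humps}.
\end{equation}

Let $C_1:=C_0+1$, $m_n:=2^nm$, and
\[
b_n:=m^52^{4n}\quad(n<N),\qquad b_n:=m^52^{14n}\quad(n\ge N).
\]
In stage $n$ we realize the map $\Gamma$ of Lemma~\ref{gadget}, with $b=b_n$, in the variables $(U/m_n,V)$. Divide the stage into five equal parts. For a kick, take $\tilde Q=0$ and $a$ constant with integral $-\beta/m_n^p$. For a drift, take $a=0$ and $\tilde Q=m_n\xi(t)F(V)$. Here $\xi\ge0$ is continuous, vanishes at the endpoints, has integral $1$, and is at most twice its mean.

If $H_0$ were zero, the flow across the stage would be exactly $\Gamma$. The five maps are uniformly continuous on compact sets. Hence, for initial data in the box $0\le U\le C_1m_n$, $|V|\le C_1m$, the true flow differs from $\Gamma$ by at most $\delta8^{-n}/2$ provided that
\begin{equation}\label{bg}
(\tau_n-\tau_{n+1})\,H_0(Cb_n^3+1)
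\end{equation}
is below a positive threshold, which is independent of the length of the stage and of $h_0$.

For $n\ge N$ we achieve this by taking the stage short enough, and of length at most $2^{-n-2}\ell$; recall that $|H_0(V)|\le|V|$. For $n<N$ we take the length equal to $2^{-n-2}\ell$. In this case $\rho(Cb_n^3+1)\le Cm^{15}2^{-N}\le2^{-k}$ for large $N$, so \eqref{bg} is below the threshold once $\omega_k$ is small.

The error coming from Lemma~\ref{gadget} is at most $Cm_nm^2/b_n\le\delta8^{-n}/2$ for large $m$. Therefore stage $n$ sends each $(x_n,w_n)$ in the box to a point $(x_{n+1},w_{n+1})$ with
\begin{equation}\label{rec}
\bigl|x_{n+1}-m_n\Theta(x_n/m_n)\bigr|\le\delta8^{-n},\qquad
\Bigl|w_{n+1}-\frac{w_n}{\Theta'(x_n/m_n)}\Bigr|\le\delta8^{-n}.
\end{equation}

We check \eqref{W}. The integral of $|a|$ over the window is at most
\[
2\ell c+12\sum_nb_n^3m_n^{-p}\le2\ell c+24m^{15-p},
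\]
which is small for large $m$. For $n<N$ we have $|\tilde Q|\le C4^nm$, and $\tilde Q=0$ for $|V|\le b_n$. So $|\tilde Q|\le\ell|V|$ there for large $m$, as on the humps. For $n\ge N$ we have $Q=0$ when $|v|\le\rho b_n$, and $\rho b_n\ge2^n\ge1/\ell$ for large $N$. This also shows that $Q$ is continuous at the centre of the window. Finally, we can take $d_k=\rho\delta$.

\medskip\noindent\emph{Step 3. Crossing the stages.}
Suppose that \eqref{norm} has a positive solution. Put
\[
(x_n,w_n):=(U,V)(-\tau_n),\qquad(\tilde x_n,\tilde w_n):=(U,-V)(\tau_n).
\]
We have $\Theta(x)\le2\max\{x,2\}$ and $\Theta'\ge1$. By \eqref{hump} and induction, both sequences stay in the boxes and satisfy \eqref{rec}. If $x_0>3m$, then \eqref{rec} gives $x_n\ge2m_n\to+\infty$, whereas $x_n\to U(0)$. The same applies to $\tilde x_0$. Hence
\begin{equation}\label{height}
U(\pm\tau)\le3m.
\end{equation}

Since $\Theta'\ge1$, we have $|x_n-\tilde x_n|\le|x_{n+1}-\tilde x_{n+1}|+2\delta8^{-n}$. The two sequences have the same limit, so $|x_n-\tilde x_n|\le3\delta$ for all $n$. The products $\Pi:=\prod_n\Theta'(x_n/m_n)$ and $\tilde\Pi:=\prod_n\Theta'(\tilde x_n/m_n)$ have only finitely many factors different from $1$, and $|\log(\Pi/\tilde\Pi)|\le C\delta/m$. From \eqref{rec} and $\Theta'\le4$ we obtain
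\[
|\Pi V(0)-V(-\tau)|\le\sum_n4^{n+1}\delta8^{-n}=8\delta,\qquad|\tilde\Pi V(0)-V(\tau)|\le8\delta.
\]
As $|V(-\tau)|\le C_0m$, we conclude that
\begin{equation}\label{inner}
U(\tau)-U(-\tau)=O(\delta),\qquad V(\tau)-V(-\tau)=O(\delta).
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}
Follow the solution from $\tau+\ell$ through the complement of the window, up to the time congruent to $-\tau-\ell$. As long as $U\le2C_0m$, we have $|V|\le m^{p+1}$. By \eqref{flat}, $|H_0(V)|\le m^{-3p}$ and the earlier windows have $\tilde Q=0$. In the later windows $|\tilde Q|\le|V|$, and their total length is at most $m^{-3p}$. So $U$ varies by $O(m^{1-2p})$ on the whole complement. The integral of $a$ over the complement is at most $-1/2$. Hence
\begin{equation}\label{outer}
U(-\tau-\ell)-U(\tau+\ell)=O(\delta),\qquad V(-\tau-\ell)-V(\tau+\ell)\ge\tfrac12U(\tau+\ell)^p-C\delta.
\end{equation}

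On the humps, $U'=\ell\zeta V+O(\delta)$ and $V'=-cU^p$. Let $Z:=\ell\int\zeta$, the integral being taken over one hump, so that $\ell^2/2\le Z\le\ell^2$. The positivity of $U$, the monotonicity of $V$ and \eqref{height} give
\[
ZV(-\tau)\le3m+C\delta,\qquad ZV(\tau)\ge-3m-C\delta.
\]
By \eqref{inner}, $Z|V(\pm\tau)|\le4m$. Using the monotonicity of $V$ again, we see that the maximum $M$ of $U$ over the two humps satisfies $M\le9m$. Thus $cM^{p-1}\le1$.

By \eqref{inner}, the oscillation of $V$ over the two humps is at most $2\ell cM^p+C\delta$. By \eqref{inner} and \eqref{outer}, the integral of $\zeta V$ over them is $O(\delta)$. So on the humps
\[
|V|\le2\ell cM^p+C\delta,\qquad U\ge M/2-C\delta.
\]
Inserting these estimates in \eqref{outer}, we find
\[
\tfrac12\bigl((M/2-C\delta)^+\bigr)^p\le2\ell cM^p+C\delta.
\]
Both $c$ and $\delta$ tend to $0$ as $m\to+\infty$, while $C$ depends only on $\ell$. So, if $m$ was chosen large enough in terms of $\ell$, this inequality forces $U+|V|\le r_0$ on the humps. This contradicts Step~1. Hence \eqref{S} has no positive solution for $\lambda=\lambda_k$, and $\lambda_k\to+\infty$ because $N\ge k$. \qed

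\begin{thebibliography}{99}

\bibitem{BCN} H.~Berestycki, I.~Capuzzo-Dolcetta, L.~Nirenberg, Variational methods for indefinite superlinear homogeneous elliptic problems, NoDEA Nonlinear Differential Equations Appl. 2 (1995) 553--572.

\bibitem{BF} A.~Boscaggin, G.~Feltrin, Positive periodic solutions to an indefinite Minkowski-curvature equation, J. Differential Equations 269 (2020) 5595--5645.

\bibitem{Bu} G.~J.~Butler, Rapid oscillation, nonextendability, and the existence of periodic solutions to second order nonlinear ordinary differential equations, J. Differential Equations 22 (1976) 467--477.

\bibitem{dPF} M.~del Pino, P.~Felmer, Local mountain passes for semilinear elliptic problems in unbounded domains, Calc. Var. Partial Differential Equations 4 (1996) 121--137.

\bibitem{FSZ} G.~Feltrin, J.~C.~Sampedro, F.~Zanolin, Periodic solutions to superlinear indefinite planar systems: a topological degree approach, J. Differential Equations 363 (2023) 546--581; arXiv:2211.06070.

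\bibitem{FZ} G.~Feltrin, F.~Zanolin, Existence of positive solutions in the superlinear case via coincidence degree: the Neumann and the periodic boundary value problems, Adv. Differential Equations 20 (2015) 937--982.

\bibitem{GLU} A.~Greenleaf, M.~Lassas, G.~Uhlmann, On nonuniqueness for Calder\'on's inverse problem, Math. Res. Lett. 10 (2003) 685--693.

\bibitem{Je} L.~Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999) 787--809.

\bibitem{LL} L.~D.~Landau, E.~M.~Lifshitz, Mechanics, 3rd ed., Pergamon Press, Oxford, 1976.

\bibitem{MS} O.~H.~Miyagaki, M.~A.~S.~Souto, Superlinear problems without Ambrosetti and Rabinowitz growth condition, J. Differential Equations 245 (2008) 3628--3638.

\bibitem{St} M.~Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math. 160 (1988) 19--64.

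\bibitem{Wi} M.~Willem, Minimax Theorems, Birkh\"auser, Boston, 1996.

\bibitem{Zi} R.~Ziegele, Positive solutions for an indefinite-weight Minkowski mean curvature Neumann problem: multiplicity and asymptotic behaviour, arXiv:2609.09894 (2026).

\end{thebibliography}

\end{document}
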